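\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

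\title[A short proof of the stability of minimal foliations]
{A Short Proof of the Stability of\\ Diophantine Minimal Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nguyen's theorem that a Diophantine affine foliation
of a flat torus, of any codimension, persists as a minimal foliation when the
metric is perturbed. Smooth tame dependence, local uniqueness and the existence
of a calibration are included. We parametrize the metrics for which the affine
foliation itself is minimal, and show that their images under transverse
diffeomorphisms fill a neighborhood of the flat metric. The linearized problem
is put in divergence form by a closed differential form and solved exactly by a
Neumann series, so the ordinary Nash--Moser inverse function theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

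Let $g_0$ be the Euclidean metric on $\T^N=\R^N/\Z^N$, and let
$\R^N=P\oplus Q$ be an orthogonal decomposition with $\dim P=m\ge1$ and
$\dim Q=q\ge1$. The planes $P+y$, $y\in Q$, project to a foliation of the torus
by $g_0$-minimal submanifolds, which we call the \emph{affine foliation}. It is
\emph{stable} if each metric near $g_0$ has a minimal foliation in the same
smooth conjugacy class. We say that $P$ is \emph{Diophantine} if, for some
$\gamma>0$ and some integer $\tau\ge0$,
\begin{equation}\label{eq:dioph}
  |\xi_P|\ge\gamma(1+|\xi|)^{-\tau}
  \qquad\text{for all }\xi\in\Z^N\setminus\{0\},
\end{equation}
where $\xi_P$ is the orthogonal projection of $\xi$ to $P$.

For $m=1$, stability under this condition belongs to KAM theory; see
\cite{SalamonZehnder}. For $q=1$ it is a theorem of Moser \cite{Moser1988}, who
later treated pseudoholomorphic curves in almost complex tori
\cite{Moser1995}. The general case was recently proved by Nguyen
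\cite{Nguyen}, and we know of no other proof. Nguyen linearizes the minimal
surface system at an approximate solution. A skew-symmetric first-order term
appears, which he splits into a divergence-free part and a part controlled by
the error. He inverts the resulting operator by elliptic regularization and
commutator estimates, and obtains an approximate right inverse to which
Hamilton's implicit function theorem with quadratic error applies. Uniqueness
is then proved by a separate interpolation argument.

In this paper we prove the same theorem without these steps. Let $\cM^\infty$ be
the space of smooth Riemannian metrics on $\T^N$. Let $X=C_0^\infty(\T^N;Q)$ be
the space of smooth $Q$-valued functions of mean zero, and put
$\Phi_u(z)=z+u(z)$.

\begin{Th}[{\cite[Theorem~1.1]{Nguyen}}]\label{thm:main}
Let $P$ be Diophantine. There are an open neighborhood
$\cG\subset\cM^\infty$ of $g_0$, containing a ball
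$\{g\in\cM^\infty:\norm[H^{r_0}]{g-g_0}<\varepsilon\}$ for some integer $r_0$
and some $\varepsilon>0$, and a smooth tame map $\cG\to X$, $g\mapsto u(g)$,
with $u(g_0)=0$ and the following properties.
\begin{enumerate}
\item[(i)] For $g\in\cG$, the map $\Phi_{u(g)}$ is a $\Z^N$-equivariant
diffeomorphism of $\R^N$, and each $\Sigma_y(g)=\Phi_{u(g)}(P+y)$, $y\in Q$, is
an embedded minimal submanifold of $(\R^N,g)$. These leaves project to a smooth
minimal foliation of $(\T^N,g)$ conjugate to the affine one. Thus the affine
foliation is stable.
\item[(ii)] There are an integer $K\ge0$ and a number $\eta>0$ such that, if
$g\in\cG$, $\widetilde u\in X$, $\norm[H^K]{\widetilde u-u(g)}<\eta$, and all
the leaves $\Phi_{\widetilde u}(P+y)$ are $g$-minimal, then
$\widetilde u=u(g)$.
\end{enumerate}
\end{Th}

The closed form that we use to study the linearization also calibrates the
leaves. The second theorem of \cite{Nguyen} therefore follows in a few lines.

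\begin{Th}[{\cite[Theorem~1.2]{Nguyen}}]\label{thm:calibrated}
If $\cG$ is small enough, then for each $g\in\cG$ a single smooth closed
$m$-form on $\T^N$ calibrates all the leaves $\Sigma_y(g)$. In particular, a
compact domain in a leaf has least area among compactly supported integral
currents in $\R^N$ with the same boundary.
\end{Th}

\noindent\textbf{Sketch of the proof.}
Call a metric $h$ a \emph{normal form} if the affine foliation is $h$-minimal.
Normal forms are easy to find: after an explicit change of variables on the
space of metrics, they are defined by a linear equation. We show that
\[
  (u,h)\longmapsto(\Phi_u^{-1})^*h,
  \qquad u\in X,\quad h\text{ a normal form},
\]
is locally invertible near $(0,g_0)$. This gives existence, uniqueness and
smooth tame dependence at once.

Every point of the domain of this map is an \emph{exact} solution of the problem
for some metric. To invert its derivative we therefore need only the Jacobi
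operator of the affine foliation for a normal form, and there is no error term
to control. For a normal form, the area integrand agrees to first order along
$P$ with a closed $m$-form. Subtracting that form does not change the
Euler--Lagrange equation and leaves an integrand vanishing to second order in
the slope. Hence the Jacobi operator is $w\mapsto-\dv(CD_Pw)$, with $C$ near the
identity. Finally, the projection onto leafwise gradients does not increase any
Fourier coefficient, so a Neumann series inverts this operator.

\begin{Rem}
The ingredients have the following origins. Inverting a map of the form
(conjugacy, normal form) $\mapsto$ (perturbed system) is Herman's approach to
Kolmogorov's theorem, as presented by F\'ejoz \cite{Fejoz2004,Fejoz2010}. The
description of the metrics making a given foliation minimal in terms of
differential forms is due to Rummler \cite{Rummler} and Sullivan
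\cite{Sullivan}, and subtracting a closed form from an integrand is a classical
device of the calculus of variations \cite{Caratheodory}. Formula
\eqref{eq:omega} for the closed form is taken from \cite[\S7.2]{Nguyen}. There
it is used only after Theorem~\ref{thm:main} has been proved, whereas here it
replaces the analysis of the linearization. The substitution $\dot u=Jw$ in
Section~\ref{sec:proofs} is that of \cite{Moser1988,Nguyen}. The Neumann series
is the one familiar from the Beltrami equation \cite{AhlforsBers} and from
periodic homogenization \cite{MoulinecSuquet}. No result of \cite{Nguyen} is
assumed. We do not discuss the extension to other integrands in
\cite[\S8]{Nguyen}.
\end{Rem}

Section~\ref{sec:tame} states the facts from \cite{Hamilton} on which we rely.
Section~\ref{sec:geometry} describes the normal forms. The Jacobi operator is
computed in Section~\ref{sec:linearization} and inverted in
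Section~\ref{sec:inverse}. Both theorems are proved in
Section~\ref{sec:proofs}.

\section{The Nash--Moser inverse function theorem}\label{sec:tame}

For a smooth function $f$ on $\T^N$ with values in a finite-dimensional normed
space, set
\[
  |f|_s=\sum_{\xi\in\Z^N}(1+|\xi|)^s|\widehat f(\xi)|,
  \qquad s=0,1,2,\dots
\]
Up to constants,
$\norm[H^s]{f}\lesssim\norm[C^s]{f}\lesssim|f|_s\lesssim\norm[H^{s+N}]{f}$.
These three gradings thus define the same tame maps. Recall that a continuous
map $\Gamma$ is \emph{tame} if each point has a neighborhood on which
$|\Gamma(f)|_s\le c_s(1+|f|_{s+r})$ for a fixed $r$ and all large $s$. It is
\emph{smooth tame} if it is smooth and tame and all its derivatives are tame.

We use the following standard facts from
\cite[Part~II, \S1.3 and \S\S2.1--2.3]{Hamilton}. The smooth functions from
$\T^N$ to a finite-dimensional vector space form a tame Fr\'echet space. Finite
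products of tame spaces and ranges of tame linear projections on them are tame
spaces. Tame linear maps, nonlinear differential operators, and composites of
smooth tame maps are smooth tame. So are the operations of composing smooth maps
on $\T^N$ and of inverting diffeomorphisms of $\T^N$.

If $u:\T^N\to Q$ is smooth and $\sup|du|<1$ in operator norm, then $\Phi_u$ is
an equivariant diffeomorphism of $\R^N$ by the contraction principle, and it
induces a diffeomorphism of $\T^N$. By the facts just listed, $\Phi_u^*g$ and
$(\Phi_u^{-1})^*g$ are smooth tame functions of $(u,g)$.

\begin{Th}[{Nash--Moser; \cite[Part~III, Theorem~1.1.1]{Hamilton}}]
\label{thm:NM}
Let $F,G$ be tame Fr\'echet spaces, $\cU\subset F$ an open set, and
$\Gamma:\cU\to G$ a smooth tame map. Assume that $D\Gamma(f):F\to G$ is
bijective for every $f\in\cU$, and that $(f,k)\mapsto D\Gamma(f)^{-1}k$ is
smooth tame. Then each point of $\cU$ has an open neighborhood which $\Gamma$
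maps bijectively onto an open subset of $G$, with smooth tame inverse.
\end{Th}

\section{Geometric formulation and normal forms}\label{sec:geometry}

Fix orthonormal bases $e_1,\dots,e_m$ of $P$ and $n_1,\dots,n_q$ of $Q$. Denote
the dual one-forms by $dx^i,d\theta^a$ and the directional derivatives by
$D_i,\partial_a$. Let $\M=\Hom(P,Q)$ be the space of $q\times m$ matrices $p$,
with columns $p_i$ and inner product $\ip{p}{p'}=\operatorname{tr}(p^Tp')$. For
a $Q$-valued function $w$, let $D_Pw$ and $\partial_Qw$ be the matrices with
columns $D_iw$ and $\partial_aw$. For scalar $f$ and $\M$-valued $v$, put
\[
  \nabla_Qf=\sum_a(\partial_af)n_a,\qquad
  \dv v=\sum_iD_iv_i,\qquad
  \Delta_P=\sum_iD_i^2.
\]
The symbol of $\Delta_P$ is $-4\pi^2|\xi_P|^2$. By \eqref{eq:dioph}, $\Delta_P$
is invertible on smooth functions of mean zero, and
$|\Delta_P^{-1}f|_s\le\gamma^{-2}|f|_{s+2\tau}$. This is our only use of the
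Diophantine condition. Define the tame linear maps
\[
  R=D_P\Delta_P^{-1}:X\to C^\infty(\T^N;\M),\qquad \Pi=R\dv.
\]
Then $\dv Rf=f$ and $\Pi D_Pw=D_Pw$. The operator $\Pi$ kills the zero mode. For
$\xi\ne0$ it multiplies $\widehat v(\xi)$ on the right by the orthogonal
projection $\xi_P\xi_P^T/|\xi_P|^2$. Hence
\begin{equation}\label{eq:Pi}
  |\widehat{\Pi v}(\xi)|\le|\widehat v(\xi)|
  \qquad\text{for all }\xi\in\Z^N.
\end{equation}

\subsection{The Euler--Lagrange expression}
For a smooth function $L(z,p)$ defined near $\T^N\times\{0\}$ in
$\T^N\times\M$, set
\[
  \cE(L)=\nabla_Q\bigl(L(\cdot,0)\bigr)
         -\dv\bigl(\partial_pL(\cdot,0)\bigr)\in X.
\]
The operator $\cE$ is linear and vanishes on functions that are $O(|p|^2)$. We
apply it to the integrands of a metric $g$ and of an $m$-form $\alpha$:
\[
  L_g(z,p)=\sqrt{\det\bigl(g_z(e_i+p_i,e_j+p_j)\bigr)},\qquad
  L_\alpha(z,p)=\alpha_z(e_1+p_1,\dots,e_m+p_m).
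\]
Write $\cH(g)=\cE(L_g)$.

\begin{Lemma}\label{lem:EL}
A metric $g$ is a normal form if and only if $\cH(g)=0$. For an $m$-form
$\alpha$,
\begin{equation}\label{eq:null}
  \ip{\cE(L_\alpha)}{n_a}=d\alpha(n_a,e_1,\dots,e_m).
\end{equation}
\end{Lemma}

\begin{proof}
Let $v:P+y\to Q$ be smooth and supported in a bounded domain $\Omega$. The graph
of $tv$ over $\Omega$ has area $\int_\Omega L_g(z+tv,tD_Pv)$. Integrating by
parts, the derivative at $t=0$ is $\int_\Omega\ip{\cH(g)}{v}$. As $Q$ is
complementary to $P$, every compactly supported normal variation field is the
normal part of such a $v$. This proves the first claim. For the second,
\[
  d\alpha(n_a,e_1,\dots,e_m)
  =\partial_a\bigl(\alpha(e_1,\dots,e_m)\bigr)
   -\sum_iD_i\bigl(\alpha(e_1,\dots,e_{i-1},n_a,e_{i+1},\dots,e_m)\bigr),
\]
and the right side is the $a$-th component of $\cE(L_\alpha)$.
\end{proof}

\subsection{Linear coordinates for the normal forms}
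Let $G$ be the space of smooth symmetric two-tensors on $\T^N$. We identify
$g\in G$ with its triple of blocks $(A,B,S)$, where $A_{ij}=g(e_i,e_j)$,
$B_{aj}=g(n_a,e_j)$ and $S_{ab}=g(n_a,n_b)$. Let $G_+\supset\cM^\infty$ be the
open set on which $A$ is positive definite, and put $\mu=\sqrt{\det A}$. The
matrix in the definition of $L_g$ is $A+B^Tp+p^TB+p^TSp$. So for $g\in G_+$,
\begin{equation}\label{eq:H}
  L_g=\mu+\ip{\mu BA^{-1}}{p}+O(|p|^2),\qquad
  \cH(g)=\nabla_Q\mu-\dv(\mu BA^{-1}).
\end{equation}
In particular $\cH:G_+\to X$ is smooth tame. Define
\[
  \kappa(A,B,S)=\bigl(A,\ \mu BA^{-1}-R\nabla_Q\mu,\ S\bigr),\qquad
  Y=\{(A,\sigma,S)\in G:\dv\sigma=0\}.
\]
The space $Y$ is tame, being the range of the tame projection
$(A,\sigma,S)\mapsto(A,\sigma-\Pi\sigma,S)$.

\begin{Lemma}\label{lem:chart}
The map $\kappa:G_+\to G_+$ is a smooth tame bijection with smooth tame inverse,
and $\kappa(g_0)=g_0$. For $g\in G_+$ and $k\in G$,
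\[
  \cH(g)=0\iff\kappa(g)\in Y,\qquad
  D\cH(g)[k]=0\iff D\kappa(g)[k]\in Y.
\]
\end{Lemma}

\begin{proof}
The inverse is
$(A,\sigma,S)\mapsto\bigl(A,\mu^{-1}(\sigma+R\nabla_Q\mu)A,S\bigr)$, and both
formulas are smooth tame and fix $g_0=(I,0,I)$. By \eqref{eq:H}, $\cH$ is the
composite of $\kappa$ with the linear map $(A,\sigma,S)\mapsto-\dv\sigma$, whose
kernel is $Y$.
\end{proof}

\section{Linearization at a normal form}\label{sec:linearization}

\begin{Lemma}\label{lem:closed}
There is a smooth tame map assigning to each $h\in\cM^\infty$ a closed $m$-form
$\omega_h$ on $\T^N$, such that $\omega_{g_0}=dx^1\wedge\dots\wedge dx^m$ and
\begin{equation}\label{eq:M}
  M_h:=L_h-L_{\omega_h}=O(|p|^2)\qquad\text{whenever }\cH(h)=0.
\end{equation}
\end{Lemma}

\begin{proof}
Write $L_h=\mu+\ip{\rho}{p}+O(|p|^2)$ as in \eqref{eq:H}, and put
\[
  \chi=\mu\,dx^1\wedge\dots\wedge dx^m
  +\sum_{a,i}\rho_{ai}\,dx^1\wedge\dots\wedge dx^{i-1}\wedge d\theta^a\wedge
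  dx^{i+1}\wedge\dots\wedge dx^m,
\]
so that $L_\chi=\mu+\ip{\rho}{p}$. The coefficients of $d\chi$ have mean zero.
Letting $D_i$ and $\Delta_P^{-1}$ act on coefficients, define
\begin{equation}\label{eq:omega}
  \omega_h=\chi-\beta,\qquad
  \beta=\sum_i\iota_{e_i}D_i\Delta_P^{-1}d\chi.
\end{equation}
This is smooth tame in $h$ and has the stated value at $g_0$. The forms
$D_i\Delta_P^{-1}d\chi$ are closed, so Cartan's formula gives
$d\beta=\sum_iD_i^2\Delta_P^{-1}d\chi=d\chi$. Thus $\omega_h$ is closed.

Suppose that $\cH(h)=0$, that is, $\cE(L_\chi)=0$. By \eqref{eq:null}, the
$(m+1)$-form $d\chi$ has no term
$d\theta^a\wedge dx^1\wedge\dots\wedge dx^m$. Each of its monomials therefore
contains at least two factors $d\theta^a$. The operators $\iota_{e_i}$, $D_i$
and $\Delta_P^{-1}$ preserve this property, so $\beta$ has it too. Since
$d\theta^a(e_i+p_i)=p_{ai}$, we get $L_\beta=O(|p|^2)$, and \eqref{eq:M}
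follows.
\end{proof}

Let $C_h(z)\in\End(\M)$ be the Hessian of $M_h(z,\cdot)$ at $p=0$. It is
symmetric and depends smoothly and tamely on $h$. Moreover $C_{g_0}=I$, because
\[
  M_{g_0}=\sqrt{\det(I+p^Tp)}-1=\tfrac12|p|^2+O(|p|^4).
\]
For $w\in C^\infty(\T^N;Q)$, let
$\Lie_wh=\frac d{dt}\big|_{t=0}\Phi_{tw}^*h$ be the Lie derivative.

\begin{Prop}\label{prop:jacobi}
If $h$ is a normal form and $w\in C^\infty(\T^N;Q)$, then
\[
  D\cH(h)[\Lie_wh]=-\dv(C_hD_Pw).
\]
\end{Prop}

\begin{proof}
The differential of $\Phi_{tw}$ sends $e_i+p_i$ to
$e_i+p_i+tD_iw+t(\partial_Qw)p_i$. Hence
\[
  M^t(z,p):=\bigl(L_{\Phi_{tw}^*h}-L_{\Phi_{tw}^*\omega_h}\bigr)(z,p)
  =M_h\bigl(z+tw,\ p+tD_Pw+t(\partial_Qw)p\bigr).
\]
The form $\Phi_{tw}^*\omega_h$ is closed, so \eqref{eq:null} gives
$\cH(\Phi_{tw}^*h)=\cE(M^t)$. By \eqref{eq:M} we have
$M_h=\frac12\ip{C_hp}{p}+O(|p|^3)$, and therefore
\[
  \frac{d}{dt}\Big|_{t=0}M^t=\ip{C_hD_Pw}{p}+O(|p|^2).
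\]
Applying $\cE$ to this identity proves the proposition.
\end{proof}

\section{Tame inversion of the Jacobi operator}\label{sec:inverse}

Let $\mathfrak C$ be the open set of $C\in C^\infty(\T^N;\End(\M))$ with
$|I-C|_0<\frac12$, where the Fourier coefficients are measured in operator norm.

\begin{Prop}\label{prop:inverse}
For $C\in\mathfrak C$ and $f\in X$, there is exactly one $w\in X$ with
$\dv(CD_Pw)=f$. The map $(C,f)\mapsto w$ is smooth tame.
\end{Prop}

\begin{proof}
Put $Z=I-C$. We first invert $I-\Pi Z$ on $C^\infty(\T^N;\M)$. By
\eqref{eq:Pi}, the Fourier coefficient of $(\Pi Z)^kv$ at $\xi$ has norm at most
\[
  \sum_{\xi_0+\dots+\xi_k=\xi}
  |\widehat v(\xi_0)|\,|\widehat Z(\xi_1)|\cdots|\widehat Z(\xi_k)|.
\]
In each term, $(1+|\xi|)^s\le(k+1)^s\sum_{j=0}^k(1+|\xi_j|)^s$. Summing over
$\xi$ gives, for $k\ge1$,
\[
  |(\Pi Z)^kv|_s\le(k+1)^s
  \bigl(|Z|_0^k\,|v|_s+k\,|Z|_0^{k-1}|Z|_s\,|v|_0\bigr).
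\]
As $|Z|_0<\frac12$, the series $T(Z)v=\sum_{k\ge0}(\Pi Z)^kv$ converges in every
norm $|\cdot|_s$. It defines a two-sided inverse of $I-\Pi Z$, and
\begin{equation}\label{eq:tame}
  |T(Z)v|_s\le c_s\bigl(|v|_s+|Z|_s|v|_0\bigr)
\end{equation}
with $c_s$ depending only on $s$. The identity
\[
  T(Z')v-T(Z)v=T(Z')\,\Pi(Z'-Z)\,T(Z)v
\]
and \eqref{eq:tame} show that $(Z,v)\mapsto T(Z)v$ is continuous and tame, with
derivative $T(Z)\bigl(\dot v+\Pi\dot Z\,T(Z)v\bigr)$. This derivative is a
composite of $T$ and smooth tame maps. By induction on the order of
differentiation, $T$ is smooth tame.

The equation to be solved is $\Delta_Pw=f+\dv(ZD_Pw)$. If $w\in X$ is a
solution, then applying $R$ gives $(I-\Pi Z)D_Pw=Rf$. So $D_Pw=T(Z)Rf$, and
\begin{equation}\label{eq:w}
  w=\Delta_P^{-1}\bigl(f+\dv(Z\,T(Z)Rf)\bigr).
\end{equation}
Conversely, \eqref{eq:w} implies $D_Pw=Rf+\Pi Z\,T(Z)Rf=T(Z)Rf$, so it does
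define a solution. The formula is smooth tame in $(Z,f)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{The normal form theorem}
Let $\cU\subset X\times Y$ be the set of pairs $(u,\nu)$ such that
$\sup|du|<1$, $\nu\in G_+$, and $h=\kappa^{-1}(\nu)$ is a metric with
$C_h\in\mathfrak C$. It is an open neighborhood of $(0,g_0)$. By
Lemmas~\ref{lem:EL} and~\ref{lem:chart}, every such $h$ is a normal form. Define
the smooth tame map
\[
  \Gamma:\cU\to\cM^\infty\subset G,\qquad
  \Gamma(u,\nu)=(\Phi_u^{-1})^*\kappa^{-1}(\nu).
\]

\begin{Prop}\label{prop:normal}
The map $\Gamma$ sends an open neighborhood $\cV$ of $(0,g_0)$ bijectively onto
an open neighborhood $\cG_0$ of $g_0$, and its inverse
$g\mapsto(u(g),\nu(g))$ is smooth tame.
\end{Prop}

\begin{proof}
We have $\Gamma(0,g_0)=g_0$, and we check the hypothesis of
Theorem~\ref{thm:NM}. Fix $(u,\nu)\in\cU$, and put $h=\kappa^{-1}(\nu)$ and
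$J=I+\partial_Qu$. The matrix $J$ is everywhere invertible and has mean $I$.
Write a variation of $u$ as $\dot u=Jw$. Then
$\Phi_{u+t\dot u}=\Phi_u\circ\Phi_{tw}+O(t^2)$. Differentiating the identity
$\nu=\kappa\bigl(\Phi_u^*\Gamma(u,\nu)\bigr)$ and using that $D\kappa(h)$ and
$\Phi_u^*$ are invertible, we see that
$D\Gamma(u,\nu)[\dot u,\dot\nu]=\dot g$ is equivalent to
\begin{equation}\label{eq:nudot}
  \dot\nu=D\kappa(h)\bigl[\Phi_u^*\dot g+\Lie_wh\bigr].
\end{equation}
Given $\dot g\in G$, we must thus find all $w\in C^\infty(\T^N;Q)$ such that the
right side of \eqref{eq:nudot} lies in $Y$ and $Jw$ lies in $X$. By
Lemma~\ref{lem:chart} and Proposition~\ref{prop:jacobi}, these two conditions
read
\[
  \dv(C_hD_Pw)=D\cH(h)[\Phi_u^*\dot g],\qquad \int_{\T^N}Jw\,dz=0.
\]
The right side of the first equation belongs to $X$, because $\cH$ takes values
in $X$. By Proposition~\ref{prop:inverse}, that equation has a unique solution
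$w_0\in X$, and so its general solution is $w=w_0+c$ with $c\in Q$ constant. The
second equation holds exactly when $c=-\int Jw_0\,dz$. Hence $D\Gamma(u,\nu)$ is
bijective. Its inverse is given by $\dot u=Jw$ and \eqref{eq:nudot}, and each
step of this construction is smooth tame in $(u,\nu,\dot g)$.
Theorem~\ref{thm:NM} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Take $u(g)$ from Proposition~\ref{prop:normal}. It is smooth tame and
$u(g_0)=0$. For $g\in\cG_0$, the equivariant diffeomorphism $\Phi_{u(g)}$ is an
isometry from the normal form $\kappa^{-1}(\nu(g))$ to $g$. It therefore carries
the affine foliation to a $g$-minimal foliation, both on $\R^N$, where the
leaves are embedded, and on $\T^N$. This proves (i).

For (ii), write $\cV=\cV'\cap(X\times Y)$ with $\cV'$ open in $X\times G$. The
map $(v,g)\mapsto(v,\kappa(\Phi_v^*g))$ is continuous near $(0,g_0)$ and fixes
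this point. So there are $K$, $\eta>0$ and an open neighborhood
$\cG\subset\cG_0$ of $g_0$ such that, for $v\in X$,
\[
  \norm[H^K]{v}<2\eta,\ g\in\cG
  \quad\Longrightarrow\quad
  \sup|dv|<1,\ \bigl(v,\kappa(\Phi_v^*g)\bigr)\in\cV'.
\]
Shrink $\cG$ so that $\norm[H^K]{u(g)}<\eta$ on $\cG$, and let $\widetilde u$ be
as in (ii). Then $\norm[H^K]{\widetilde u}<2\eta$ and $\Phi_{\widetilde u}^*g$
is a normal form. By Lemmas~\ref{lem:EL} and~\ref{lem:chart},
$\widetilde\nu=\kappa(\Phi_{\widetilde u}^*g)$ lies in $Y$. Thus
$(\widetilde u,\widetilde\nu)\in\cV$ and
$\Gamma(\widetilde u,\widetilde\nu)=g$. Since $\Gamma$ is injective on $\cV$, we
conclude that $\widetilde u=u(g)$.

Finally, the increasing norms $\norm[H^s]{\cdot}$ define the $C^\infty$
topology, so the open set $\cG$ contains a ball about $g_0$ in one of them.
\qed

\subsection{Proof of Theorem~\ref{thm:calibrated}}
The normal form $h=\Phi_{u(g)}^*g$ tends to $g_0$ as $g\to g_0$. On the compact
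manifold of $g_0$-unit simple $m$-vectors $\zeta$, consider
\[
  F_h(z,\zeta)=|\zeta|_{h_z}-(\omega_h)_z(\zeta).
\]
In the graph chart $p$ centered at $\zeta_0=e_1\wedge\dots\wedge e_m$ we have
$F_h=M_h/L_{g_0}$. By \eqref{eq:M}, $F_h(z,\cdot)$ and its differential vanish
at $\zeta_0$. The function $F_{g_0}=1-\ip{\zeta}{\zeta_0}$ is positive for
$\zeta\ne\zeta_0$, and its Hessian is positive definite on some ball
$|p|\le\delta$. If $\cG$ is small, $F_h$ is $C^2$-close to $F_{g_0}$, so
$F_h(z,\cdot)$ is convex on this ball and positive outside it. Hence $F_h\ge0$,
with equality at $\zeta_0$. This says that the closed form $\omega_h$ calibrates
the affine foliation for $h$, in the sense of \cite{HarveyLawson}. Therefore
$\omega=(\Phi_{u(g)}^{-1})^*\omega_h$ calibrates the leaves $\Sigma_y(g)$ for
$g$.

Let $\Omega$ be a compact domain in a leaf, and let $\Omega'$ be a compactly
supported integral current with the same boundary. As $\omega$ is exact on
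$\R^N$,
\[
  \operatorname{Area}_g(\Omega)=\int_\Omega\omega=\Omega'(\omega)
  \le\mathbf M_g(\Omega'),
\]
where $\mathbf M_g$ denotes mass. \qed

\end{document}
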